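\documentclass[11pt]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\var}{\mathbf{Var}\,}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}

\title{Triangles in random regular graphs by exponential tilting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gao's theorem that the number of triangles in a random $d$-regular graph on $n$ vertices is asymptotically normal when $d\to\infty$ and $d=O(\sqrt n)$. The proof uses one switching and only subgraphs of bounded size. It works for $d=o(n^{2/3})$, and it also gives the asymptotic variance in this range.
\end{abstract}

\section{Introduction}

Subgraph counts in the binomial random graph $\G(n,p)$ have been studied since the work of Erd\H{o}s and R\'enyi~\cite{ER}, and Ruci\'nski~\cite{Ruc} determined exactly when the number of copies of a fixed graph is asymptotically normal. The problem is harder in $\G(n,d)$, the uniformly random $d$-regular graph on $[n]$, where the edges are dependent.

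Let $Z$ be the number of triangles in $\G(n,d)$. For constant $d$, Bollob\'as~\cite{Bol} and Wormald~\cite{Wor} showed that $Z$ is asymptotically Poisson. For $d\to\infty$, asymptotic normality was proved by McKay, Wormald and Wysocka~\cite{MWW} when $d=o(n^{1/5})$, by Z.~Gao and Wormald~\cite{GW08} when $d=o(n^{2/7})$, and by P.~Gao~\cite{Gao} when $d=O(\sqrt n)$. Sah and Sawhney~\cite{SS} treated the dense range $\min(d,n-d)\ge n/\log n$ by complex-analytic methods. As far as we know, nothing has been proved between these last two ranges; see also the recent account in~\cite[Section~1.2]{DG}.

The proof in~\cite{Gao} computes factorial moments of $Z$ of order about $d^{3/2}$ and applies a criterion from~\cite{GW04}. This raises two difficulties. One needs the probability that about $d^{3/2}$ specified edges are all present, which calls for refined estimates of conditional edge probabilities. One must also control the ways in which that many triangles can overlap or create further triangles. The cases $d=o(\sqrt n)$ and $d=\Theta(\sqrt n)$ are analysed separately, and the variance is obtained only for $d=o(n^{2/5})$.

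We avoid both difficulties by changing the measure. Give each $d$-regular graph a weight $e^{\theta Z}$. The mean of $Z$ under this weighting is the derivative of $\log\ex e^{\theta Z}$, so it is enough to compute a \emph{first} moment, for $\theta$ of order $d^{-3/2}$. The weighted measure is still invariant under relabelling the vertices, and a switching changes the weight of a graph only by a factor $1+o(1)$. We switch away one edge of a triangle. On average this lowers $Z$ by $1+o(1)$, because the other triangles created and destroyed cancel. Consequently the weighting multiplies the expected number of triangles by about $1+\theta$, which is what a normal law with equal mean and variance requires.

The ingredients have earlier sources. The switching is the classical one, used for subgraph probabilities by McKay~\cite{McK}. Feeding a rough estimate back into a switching equation to get a better one is the method of~\cite[Section~3]{Gao}, and a related iteration appears in Liebenau and Wormald~\cite{LW}. Switchings are used as exact identities between expectations by Johnson~\cite{Joh} and by Bauerschmidt, Huang, Knowles and Yau~\cite{BHKY}. Exponential tilting is a standard device; Chatterjee and Dey~\cite{CD}, for example, apply it to triangles in $\G(n,p)$. Our contribution is to run the switching under the tilted measure. The only outside result we use is the continuity theorem for moment generating functions. The sharper edge probabilities of~\cite{Gao}, and its results on subgraphs other than triangles, are neither needed nor reproved here.

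\section{Main results}

\subsection{Subgraph probabilities under the tilted measure}

Let $Z(G)$ be the number of triangles in $G$. For real $\theta$, define a probability measure on the $d$-regular graphs on $[n]$ by
\[
\pr_\theta(G)=\frac{e^{\theta Z(G)}}{\sum_{G'}e^{\theta Z(G')}},
\]
and let $\ex_\theta$ be the corresponding expectation. Thus $\pr_0$ is the law of $\G(n,d)$, and we write $\ex=\ex_0$. Throughout, $dn$ is even and
\begin{equation}\label{range}
d\to\infty,\qquad d=o(n^{2/3}),\qquad |\theta|\le Kd^{-3/2},
\end{equation}
where $K$ is an arbitrary constant. All estimates are uniform in $\theta$. They may depend on $K$ and on the sizes of the fixed graphs involved.

We identify a graph $H$ with its edge set, and write $|H|$ for the number of its edges and $V(H)$ for the set of their ends. Put
\[
p=d/n,\qquad q(H)=\pr_\theta(H\subseteq G).
\]
By symmetry, $q(H)$ depends only on the isomorphism type of $H$.

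\begin{thm}\label{thm:prob}
Assume \eqref{range}. For every fixed graph $H$,
\[
q(H)=p^{|H|}\bigl(1+O(1/d)\bigr).
\]
\end{thm}

\subsection{Expectation and distribution of the number of triangles}

For a triangle we need the smaller relative error $o(d^{-3/2})$, at which the effect of $\theta$ becomes visible.

\begin{thm}\label{thm:mean}
Assume \eqref{range}. Then
\[
\ex_\theta Z=\frac{(d-1)^3}{6}\,(1+\theta)+o(d^{3/2}).
\]
\end{thm}

Integrating over $\theta$ gives our main result. For $d=O(\sqrt n)$, its first assertion is the central limit theorem of~\cite{Gao}.

\begin{thm}\label{thm:clt}
Let $d\to\infty$ with $d=o(n^{2/3})$. Let $Z$ count the triangles of $\G(n,d)$, and let $\mu=\ex Z$. Then
\[
\frac{Z-\mu}{\sqrt{\mu}}\xrightarrow{d}\N(0,1).
\]
Moreover, $\mu=(d-1)^3/6+o(d^{3/2})$ and $\var Z\sim\mu$.
\end{thm}

Section~\ref{sec:prob} sets up the switching identity and proves Theorem~\ref{thm:prob}. One more use of the identity gives Theorem~\ref{thm:mean} in Section~\ref{sec:mean}, and Theorem~\ref{thm:clt} is deduced in Section~\ref{sec:clt}.

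\section{Proof of Theorem~\ref{thm:prob}}\label{sec:prob}

Let $H$ be a fixed graph with $h$ edges, and let $uv\notin H$. Fix two distinct vertices $a,b\notin V(H+uv)$, and put
\[
H_1=H+uv+ab,\qquad H_2=H+ua+vb.
\]
Let $\A$ be the event that $G$ contains $H_1$ but neither $ua$ nor $vb$. Let $\B$ be the event that $G$ contains $H_2$ but neither $uv$ nor $ab$. The \emph{switching} that deletes $uv,ab$ and adds $ua,vb$ is a bijection from $\A$ to $\B$.

For $G\in\A$, let $D=D(G)$ be the change in $Z$ caused by the switching, and let $I_{xy}$ be the indicator of $xy\in G$. The set $\{u,v,a,b\}$ contains no triangle, either before or after the switching. Hence $D=\sum_{w\notin\{u,v,a,b\}}D_w$, where
\begin{equation}\label{Dw}
D_w=I_{uw}I_{aw}+I_{vw}I_{bw}-I_{uw}I_{vw}-I_{aw}I_{bw}=(I_{uw}-I_{bw})(I_{aw}-I_{vw}).
\end{equation}
We have $|D_w|\le1$, and $D_w=0$ unless $w$ is adjacent to $u$ or $b$. So $|D|\le 2d$, and $\theta D=O(d^{-1/2})$ on all of $\A$.

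The switching multiplies the probability of $G$ by $e^{\theta D}$, so
\begin{equation}\label{bijection}
\pr_\theta(\B)=\ex_\theta\bigl[e^{\theta D}1_{\A}\bigr].
\end{equation}
By inclusion--exclusion,
\begin{align*}
\pr_\theta(\A)&=q(H_1)-q(H_1+ua)-q(H_1+vb)+q(H_1\cup H_2),\\
\pr_\theta(\B)&=q(H_2)-q(H_2+uv)-q(H_2+ab)+q(H_1\cup H_2).
\end{align*}
Subtracting, we obtain the exact identity
\begin{equation}\label{key}
q(H_2)-q(H_1)=\ex_\theta\bigl[(e^{\theta D}-1)1_{\A}\bigr]+R,
\end{equation}
where
\[
R=q(H_2+uv)+q(H_2+ab)-q(H_1+ua)-q(H_1+vb).
\]
The four graphs in $R$ all have $h+3$ edges, and two appear with each sign.

We need two simple estimates, whose proofs are given at the end of the section.

\begin{claim}\label{claim:new}
If $F$ is a fixed graph and $y\notin V(F)\cup\{x\}$, then $q(F+xy)=p\,q(F)\bigl(1+O(1/d)\bigr)$.
\end{claim}

\begin{claim}\label{claim:rough}
For every fixed graph $F$ we have $q(F)=O(p^{|F|})$. Moreover, $\ex_\theta[\,|D|1_{\A}]=o(\sqrt d\,p^{h+2})$.
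\end{claim}

We show by induction on $j\ge0$ that
\begin{equation}\label{induction}
q(F)=p^{|F|}\bigl(1+O(p^j+1/d)\bigr)\quad\text{for every fixed graph $F$.}
\end{equation}
The case $j=2$ is the theorem, since $p^2=o(1/d)$ by \eqref{range}. The case $j=0$ is in Claim~\ref{claim:rough}.

Suppose that \eqref{induction} holds for $j$. Then the main terms in $R$ cancel, leaving $R=O(p^{h+3}(p^j+1/d))$. The two claims give the other terms of \eqref{key}:
\begin{align*}
\ex_\theta\bigl[(e^{\theta D}-1)1_{\A}\bigr]&=O\bigl(|\theta|\,\ex_\theta[\,|D|1_{\A}]\bigr)=O(p^{h+2}/d),\\
q(H_1)&=p\,q(H+uv)+O(p^{h+2}/d),\\
q(H_2)&=p^2q(H)+O(p^{h+2}/d).
\end{align*}
Substituting into \eqref{key} and dividing by $p$, we get
\[
q(H+uv)=p\,q(H)+O\bigl(p^{h+1}(p^{j+1}+1/d)\bigr).
\]
This holds for every fixed $H$ and every $uv\notin H$. Starting from $q(\emptyset)=1$ and adding the edges of $F$ one at a time gives \eqref{induction} for $j+1$. \qed

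\begin{proof}[Proof of Claim~\ref{claim:new}]
Let $S=V(F)\cup\{x\}$. In every $d$-regular graph, $x$ has between $d-|S|$ and $d$ neighbours outside $S$. The vertices outside $S$ are interchangeable, so
\[
(n-|S|)\,q(F+xy)=\sum_{z\notin S}q(F+xz)=\bigl(d-O(1)\bigr)\,q(F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:rough}]
By Claim~\ref{claim:new}, $q(H_1)=(1+o(1))\,p\,q(H+uv)$. Applying that claim twice, to attach $a$ and $b$ one at a time, shows that $q(H_1+ua)$ and $q(H_1+vb)$ are $O(p^2)\,q(H+uv)$, and that $q(H_2)=O(p^2)\,q(H)$. By \eqref{bijection} and $\theta D=o(1)$,
\[
(1-o(1))\,p\,q(H+uv)\le\pr_\theta(\A)\le(1+o(1))\,\pr_\theta(\B)\le(1+o(1))\,q(H_2)=O(p^2)\,q(H).
\]
Thus $q(H+uv)=O(p)\,q(H)$, and the first assertion follows by induction on the number of edges.

For the second, we bound $\ex_\theta[\,|D_w|1_{\A}]$ for each $w\notin\{u,v,a,b\}$. If $w\in V(H)$, it is at most $q(H_1)=O(p^{h+2})$. For any other $w$ it is $O(p^{h+4})$, because each of the four products in \eqref{Dw} requires two edges outside $H_1$. The total is $O(p^{h+2}(1+np^2))$, and $1+np^2=o(\sqrt d)$ by \eqref{range}.
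\end{proof}

\section{Expectation of the number of triangles}\label{sec:mean}

To prove Theorem~\ref{thm:mean}, we apply \eqref{key} with $H$ the path $uxv$, so that $h=2$. Now $H_1$ is a triangle together with a disjoint edge, and $H_2$ is the path $auxvb$.

We begin with the right side of \eqref{key}. By Theorem~\ref{thm:prob},
\[
R=O(p^5/d)=O(p^4/n)=o(d^{-3/2}p^4).
\]
Theorem~\ref{thm:prob} and inclusion--exclusion also show that, for fixed edge-disjoint graphs $F$ and $F'$,
\[
\pr_\theta(F\subseteq G,\ F'\cap G=\emptyset)=p^{|F|}(1-p)^{|F'|}+O(p^{|F|}/d).
\]
We use this to evaluate $\ex_\theta[D_w1_{\A}]$.
\begin{itemize}
\item[(a)] Let $w=x$. On $\A$ we have $I_{ux}=I_{vx}=1$, so $D_x=-(1-I_{ax})(1-I_{bx})$. Hence $\ex_\theta[D_x1_{\A}]=-(1+o(1))p^4$.
\item[(b)] Let $w\ne x$. Each of the four products in \eqref{Dw}, multiplied by $1_{\A}$, has expectation $p^6(1-p)^2+O(p^6/d)$. The main terms cancel, so all such $w$ together contribute $O(np^6/d)=O(p^5)$.
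\end{itemize}
Therefore $\ex_\theta[D1_{\A}]=-(1+o(1))p^4$. Since $|D|\le 2d$ and $\theta D=o(1)$, we have $e^{\theta D}-1=\theta D+O(\theta^2d\,|D|)$. By Claim~\ref{claim:rough}, the last term contributes $o(\theta^2d^{3/2}p^4)=o(d^{-3/2}p^4)$ to the expectation in \eqref{key}. So \eqref{key} becomes
\begin{equation}\label{compare}
q(H_1)=q(H_2)+p^4\bigl(\theta+o(d^{-3/2})\bigr).
\end{equation}

Next we evaluate $q(H_1)$ and $q(H_2)$ by counting. Let $(n)_5=n(n-1)\cdots(n-4)$. Then $(n)_5\,q(H_i)$ is the expected number of ordered $5$-tuples $(a,u,x,v,b)$ of distinct vertices for which $H_i\subseteq G$.

In a $d$-regular graph, every triangle is vertex-disjoint from exactly $dn/2-3d+3$ edges. Hence
\[
(n)_5\,q(H_1)=6(dn-6d+6)\,\ex_\theta Z.
\]
A $d$-regular graph also has exactly $dn(d-1)^3$ walks of length four that never immediately reverse a step. Such a walk is a path unless it traces out a triangle, a triangle with a pendant edge, or a $4$-cycle. By Theorem~\ref{thm:prob}, the expected number of these exceptional walks is $O(n^3p^3+n^4p^4)=O(d^4)$. Hence
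\[
(n)_5\,q(H_2)=dn(d-1)^3+O(d^4).
\]

Multiply \eqref{compare} by $(n)_5$ and divide by $dn-6d+6=dn(1+O(1/n))$. As $(n)_5\,p^4=d^4n(1+O(1/n))$, this gives
\[
6\,\ex_\theta Z=(d-1)^3+\theta d^3+O(d^3/n)+o(d^{3/2}).
\]
Finally, $d^3/n=o(d^{3/2})$ and $\theta d^3=\theta(d-1)^3+O(\sqrt d)$, which proves Theorem~\ref{thm:mean}. \qed

\section{Distribution of the number of triangles}\label{sec:clt}

We use the continuity theorem of Curtiss~\cite{Cur} in the following form: if $\ex e^{tW_n}\to e^{t^2/2}$ for every real $t$, then $W_n\xrightarrow{d}\N(0,1)$.

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Theorem~\ref{thm:mean} with $\theta=0$ gives $\mu=(d-1)^3/6+o(d^{3/2})$. That theorem can therefore be rewritten as
\[
\frac{\mathrm d}{\mathrm d\theta}\log\ex e^{\theta(Z-\mu)}=\ex_\theta Z-\mu=\theta\mu+o(\sqrt\mu),
\]
uniformly for $|\theta|\le Kd^{-3/2}$. Put $W=(Z-\mu)/\sqrt\mu$ and fix a real $t$. Since $t/\sqrt\mu=O(d^{-3/2})$, we may integrate from $0$ to $t/\sqrt\mu$, obtaining
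\[
\log\ex e^{tW}=\int_0^{t/\sqrt\mu}\bigl(\theta\mu+o(\sqrt\mu)\bigr)\,\mathrm d\theta=\frac{t^2}{2}+o(1).
\]
Hence $W\xrightarrow{d}\N(0,1)$. Moreover, $\ex(e^{W}+e^{-W})$ is bounded, so $W^2$ is uniformly integrable and $\var Z/\mu=\ex W^2\to1$.
\end{proof}

\end{document}
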